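# A short proof that preferential attachment graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze, Pérez-Giménez, Prałat and Reiniger proved that, with high probability, the preferential attachment graph with $m$ edges per vertex has a perfect matching for $m\ge 1260$ and a Hamilton cycle for $m\ge 29500$. They proved similar results for uniform attachment. We give a short, self-contained proof that $m\ge 60$ suffices for both properties, and that $m\ge 30$ suffices for uniform attachment. A brief further argument lowers these bounds to $20$ and $10$.

## 1. Introduction

Throughout, $m\ge2$ is fixed, and *whp* means with probability tending to $1$ as $n\to\infty$. A perfect matching is a matching of size $\lfloor n/2\rfloor$, so every Hamilton cycle contains one.

We consider two random multigraphs on $[n]$. In both, each vertex $v$ *sends* $m$ edges in turn. Each such edge has its *tail* at $v$ and its *head* at a vertex $u\le v$.

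**Uniform attachment (UA).** Vertex $1$ sends $m$ loops. The head of an edge sent by $v\ge2$ is uniform in $[v-1]$, independently of all other edges.

**Preferential attachment (PA).** Take *points* $1,\dots,mn$, and let vertex $v$ consist of the points $m(v-1)+1,\dots,mv$. Choose independent $X_1,\dots,X_{mn}$, with $X_t$ uniform in $[2t-1]$. Edge $t$ has two halves. Its tail, labelled $2t-1$, lies at point $t$. Its head, labelled $2t$, lies at the same point as the half-edge $X_t$. Thus heads are chosen in proportion to current degree, counting the new tail. This is exactly the Bollobás–Riordan graph $G^n_m$ [4] studied in [6].

### Previous results and what is new

The table gives values of $m$ from which each property is known to hold whp. Its first two rows contain the best previous bounds that I know.

| | PA, matching | PA, Hamilton cycle | UA, matching | UA, Hamilton cycle |
|---|---|---|---|---|
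| Frieze, Pérez-Giménez, Prałat, Reiniger [6] | 1260 | 29500 | 159 | 3214 |
| Acan [1] | – | – | 5 | 13 |
| Theorem A | 60 | 60 | 30 | 30 |
| Theorem B | 20 | 20 | 10 | 10 |

(The journal version of [6], as quoted in [1], has 1253 in place of 1260.)

Write $G$ for either random graph, and set
$$\theta=\tfrac12\ \text{ for PA},\qquad \theta=1\ \text{ for UA}.$$

**Theorem A.** *If $\theta m\ge30$, then whp $G$ has a Hamilton cycle, and hence a perfect matching.*

Theorem A implies all four results in the first row. Its proof, in Sections 2 and 3, is the main contribution of this paper. Section 4 replaces the last step of that proof to obtain the following.

**Theorem B.** *The same conclusion holds if $\theta m\ge10$.*

This also improves Acan's bound for Hamilton cycles. His bound of $5$ for perfect matchings in UA remains better than ours.

The simplification comes from two ideas.

1. **One inequality gives expansion.** Lemma 2 bounds the probability that a set has all its neighbours in a prescribed set. It holds for sets of every size and age, and is proved by reordering the steps of an urn. It replaces the martingale estimates for degree sums in [6], the division of sets into two types, and the numerical tuning of five parameters.

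2. **Pigeonhole replaces the search for a long path.** Split the edges into $m$ layers, and count how many edges must be added to make a graph Hamiltonian. Deleting some layer raises this number by at most $n/m$. But whp, restoring any layer either lowers it by more than $n/m$ or brings it to zero.

We therefore need no long-path lemma, no connectivity theorem and no separate argument for matchings. We also avoid the bijection, the numerically solved entropy equations and the repeated sprinkling rounds of [1].

**Credit.** Lemma 1 and the order of exposure in Lemma 5 come from [6]. Lemma 4 is Pósa's rotation argument [9], applied to spanning paths that may use non-edges, as for example in [3]. These steps are all proved here. Comparing deletion of edges with addition of edges is in the spirit of Fenner and Frieze [5]. For UA, Acan [1] obtained expansion by identifying the worst position of a set, and Section 4 adapts his drift argument for matchings. Related estimates for PA concern edge cuts [7] and pairs of large sets [8].

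## 2. Two probability estimates

For $j\in[m]$, *layer $j$* consists of the $j$-th edge sent by each vertex. Let $H_j$ be $G$ with layer $j$ deleted. For a vertex set $K$ in a graph $F$, let $N_F(K)$ be the set of vertices outside $K$ with a neighbour in $K$.

**Lemma 1.** *Let $u<v$, and consider an edge sent by $v$. Conditional on the heads of all other edges, its head is at $u$ with probability at least $\theta/n$.*

By averaging, the same bound holds conditional on any event determined by the other heads.

*Proof.* For UA the probability is $1/(v-1)$.

For PA, let $h_t\in[t]$ be the point carrying the head of edge $t$. Given the earlier heads, $h_t=x$ with probability $(1+|\{s<t:h_s=x\}|)/(2t-1)$ for each $x\in[t]$. So a sequence $(h_1,\dots,h_{mn})$ in which each point $x$ occurs $d_x$ times has probability
$$\frac{\prod_x d_x!}{1\cdot3\cdots(2mn-1)}.$$
Hence, given all $h_s$ with $s\ne t$, the probability that $h_t=x$ is proportional to $1+|\{s\ne t:h_s=x\}|$ for $x\in[t]$. These weights sum to less than $2mn$, and the points of $u$ have total weight at least $m$. ∎

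**Lemma 2.** *Let $H=H_j$ and $K\subseteq Q\subseteq[n]$, with $|K|=k\ge1$ and $|Q|=q$. Then*
$$\Pr\big(N_H(K)\subseteq Q\big)\le\Big(\frac{q+1}{n+1}\Big)^{(\theta m-1)k}.$$

*Proof.* Put $R=[n]\setminus Q$. The event says that $H$ has no edge between $K$ and $R$.

**Uniform attachment.** Let $k_v,r_v,s_v$ count the vertices smaller than $v$ in $K$, $R$, $Q\setminus K$ respectively. A given layer has no edge between $K$ and $R$ with probability
$$\prod_{v\in K}\frac{s_v+k_v}{s_v+k_v+r_v}\ \prod_{v\in R}\frac{s_v+r_v}{s_v+k_v+r_v},$$
where a factor with $v=1$ is read as $1$. No factor decreases if we replace every $s_v$ by $s=q-k+1$. With $r=|R|$, the product then becomes
$$\frac{\prod_{i=0}^{k-1}(s+i)\,\prod_{i=0}^{r-1}(s+i)}{\prod_{i=0}^{k+r-1}(s+i)}=\prod_{i=0}^{k-1}\frac{s+i}{s+r+i}\le\Big(\frac qn\Big)^k\le\Big(\frac{q+1}{n+1}\Big)^k.$$
The $m-1$ layers of $H$ are independent, and the bound follows.

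**Preferential attachment.** Call an edge of $G$

- *red* if it is sent by a vertex of $K$ and is not in layer $j$;
- *blue* if it is sent by a vertex of $R$;
- *white* otherwise.

These colours are not random. Consider an urn whose balls are half-edges. Initially it holds both halves of every white edge, coloured white. For each red or blue edge $t$, in increasing order, perform the following *step*:

> Add ball $2t-1$ with the colour of edge $t$. Pick a uniformly random ball $Y_t$, leaving it in the urn. Add ball $2t$ with the colour of $Y_t$.

Call the run *good* if no red step picks a blue ball, and no blue step outside layer $j$ picks a red ball.

*(a) The probability in the lemma is at most $\Pr(\text{good})$.*

When $Y_t$ is picked, the urn consists of $[2t-1]$ and a fixed set of white balls with larger labels. Put $X_t=Y_t$ if $Y_t\le2t-1$. Otherwise, and also for white edges $t$, choose $X_t$ afresh, uniformly from $[2t-1]$. The $X_t$ are independent and uniform, so they generate $G$.

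If ball $2t$ is not white, then $X_t=Y_t$. By induction, every red ball lies at a vertex of $K$ and every blue ball at a vertex of $R$. So a run that is not good produces an edge of $H$ between $K$ and $R$.

*(b) Performing all red steps first does not decrease $\Pr(\text{good})$.*

It suffices to swap a blue step with a red step that immediately follows it. Prescribe the colour picked at every step, in any way that makes the run good. Suppose the urn has $x$ red, $y$ blue and $z$ white balls before the two steps. The table counts the ways to make their two picks. An arrow shows the change when the red step goes first, and the other entries do not change.

| | blue step picks blue | blue step picks white | blue step picks red |
|---|---|---|---|
| red step picks red | $(y+1)(x+1)$ | $z(x+1)$ | $x(x+2)\to(x+1)(x+2)$ |
| red step picks white | $(y+1)z$ | $z(z+1)$ | $xz\to(x+1)z$ |

In either order there are $(x+y+z+1)(x+y+z+3)$ equally likely pairs of picks, and the colour counts after the two steps are the same. So the probability of each good prescription does not decrease.

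*(c) The estimate when the red steps come first.*

The red and white edges are the $mq$ edges sent by $Q$. After the red steps, the urn therefore holds $2mq$ balls, of which at least $(m-1)k$ are red.

The blue steps follow in blocks of $m$, one block for each vertex of $R$. Number the blocks $i=q+1,\dots,n$. During block $i$ the urn holds at most $2mi$ balls, and $m-1$ picks must avoid red. Hence
$$\Pr(\text{good})\le\prod_{i=q+1}^n\Big(1-\frac{(m-1)k}{2mi}\Big)^{m-1}\le\exp\Big(-\frac{(m-1)^2k}{2m}\sum_{i=q+1}^n\frac1i\Big).$$
The sum is at least $\log\frac{n+1}{q+1}$, and $\frac{(m-1)^2}{2m}\ge\frac m2-1$. This proves the bound. ∎

Call a graph $F$ on $[n]$ *$\alpha$-expanding* if $|N_F(K)|\ge2|K|$ whenever $|K|\le\alpha n$. Adding edges preserves this property.

**Corollary 3.** *Suppose that $\theta m>4$ and that the constant $\alpha\in(0,1/3)$ satisfies*
$$136\,(3\alpha)^{\theta m-4}<1.\tag{1}$$
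*Then whp $H_j$ is $\alpha$-expanding.*

*Proof.* If a set $K$ of size $k\le\alpha n$ has fewer than $2k$ neighbours, then $K$ and its neighbours lie in a set $Q$ of size $3k-1$. Since $27e^3/4<136$, the number of pairs $K\subseteq Q$ of these sizes is
$$\binom nk\binom{n-k}{2k-1}\le\binom nk\binom n{2k}\le\Big(\frac{en}{k}\Big)^k\Big(\frac{en}{2k}\Big)^{2k}\le\Big[136\Big(\frac n{3k}\Big)^3\Big]^k.$$
By Lemma 2, the failure probability is at most
$$\sum_{1\le k\le\alpha n}\Big[136\Big(\frac{3k}n\Big)^{\theta m-4}\Big]^k.$$
For each fixed $k$, the $k$-th term tends to $0$. It is also at most $\rho^k$, where $\rho<1$ is the left side of (1). So the sum tends to $0$. ∎

## 3. Deleting a layer and putting it back

Let $F$ be a graph on $[n]$, with $n\ge3$. A *tour* is a Hamilton cycle of the complete graph $K_n$. The *gaps* of a tour, or of a path in $K_n$, are its edges that are not in $F$.

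Let $\mu(F)$ be the least number of gaps in a tour, and call tours attaining it *optimal*. This is the Hamiltonian completion number of $F$; see, for example, [2]. Thus $F$ is Hamiltonian exactly when $\mu(F)=0$, and adding edges never increases $\mu$.

A *booster* is a gap of an optimal tour. Adding a booster to $F$ lowers $\mu$ by one. Every non-Hamiltonian graph has a booster.

**Lemma 4.** *If $F$ is $\alpha$-expanding, then every vertex that lies in a booster lies in more than $\alpha n$ boosters.*

*Proof.* Let $vu$ be a gap of an optimal tour. Deleting it leaves a spanning path $P$ of $K_n$ from $v$ to $u$ with $\mu(F)-1$ gaps.

Given a spanning path $v\dots xy\dots w$ with $xw\in F$ and $y\ne w$, a *rotation* replaces $xy$ by $xw$. The new path runs from $v$ to $y$ and has no more gaps than the old one. Let $K$ be the set of last vertices of paths obtainable from $P$ by zero or more rotations.

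Each such path $v\dots w$ has at most $\mu(F)-1$ gaps. So closing it gives an optimal tour in which $vw$ is a gap. It remains to show that $|K|>\alpha n$.

We claim that every $x\in N_F(K)$ is adjacent on $P$ to a vertex of $K$. Choose $w\in K$ with $xw\in F$, and a path $P'$ ending at $w$ obtained by rotations. The successor $y$ of $x$ on $P'$ lies in $K$, because either $y=w$ or one more rotation makes $y$ last. If $xy\in P$, the claim holds. Otherwise, as $x$ has the same degree in $P$ and $P'$, some rotation deleted an edge of $P$ at $x$. Every deleted edge has an end in $K$, and $x\notin K$, so the claim holds again.

Since $u\in K$ has only one neighbour on $P$, we get $|N_F(K)|\le2|K|-1$. Hence $|K|>\alpha n$. ∎

**Lemma 5.** *Let $m$ and $\alpha$ be as in Corollary 3. Fix $j\in[m]$ and a constant $0<\gamma<\theta\alpha^2/2$. Then whp*
$$\mu(G)=0\qquad\text{or}\qquad\mu(G)\le\mu(H_j)-\gamma n.$$

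*Proof.* Reveal $H_j$. By Corollary 3 we may assume that it is $\alpha$-expanding. Each vertex has one hidden edge, its edge in layer $j$. Call a vertex *unused* while that edge is still hidden.

Perform rounds $i=0,1,\dots,\lfloor\alpha n\rfloor-1$. In round $i$, let $F\supseteq H_j$ be the graph revealed so far. If $F$ is Hamiltonian, declare the round a success and reveal nothing.

Otherwise, by Lemma 4, more than $\alpha n$ vertices lie in boosters of $F$, and only $i$ vertices have been used. Let $v$ be the largest unused vertex that lies in a booster. By Lemma 4 again, more than $\alpha n-i$ unused vertices form a booster with $v$. By the choice of $v$, they are all smaller than $v$. Reveal the hidden edge of $v$, and declare a success if it is a booster.

The history before this round, including the choice of $v$, is determined by the heads of other edges. So by Lemma 1 the conditional probability of success is at least
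$$p_i=\theta(\alpha n-i)/n.$$
The number of successes therefore stochastically dominates a sum of independent Bernoulli variables with means $p_i$. This sum has mean $\theta\alpha^2n/2+O(1)$ and variance at most $n$. By Chebyshev's inequality, whp there are at least $\gamma n$ successes. If $G$ is not Hamiltonian, each success lowered $\mu$ by one. ∎

**Proof of Theorem A.** Take $\alpha=4/15$. Condition (1) holds because $136\,(4/5)^{26}<1/2$. Also
$$\frac{\theta\alpha^2}2=\frac{8\theta}{225}>\frac\theta{30}\ge\frac1m.$$
Apply Lemma 5, with some $\gamma>1/m$, to each of the $m$ layers. Whp, either $G$ is Hamiltonian or
$$\mu(H_j)>\mu(G)+n/m\qquad\text{for every }j\in[m].\tag{2}$$
But (2) is impossible. An optimal tour for $G$ uses at most $n$ edges of $G$, taking one copy of each multiple edge. Some layer $j$ contains at most $n/m$ of them. The same tour then shows that $\mu(H_j)\le\mu(G)+n/m$. ∎

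## 4. Smaller constants

**Proof of Theorem B.** Let $\theta m\ge10$ and take $\alpha=1/7$. Condition (1) holds because $136\cdot3^6=99144<117649=7^6$. We show that
$$\mathbb E\big[\mu(H_1)^2\big]=o(n^2).\tag{3}$$
By Markov's inequality, (3) implies that whp $\mu(H_1)<\gamma n$ for any fixed $\gamma>0$. Lemma 5 then forces $\mu(G)=0$ whp.

For $t\ge3$, let $F_t$ be the subgraph of $H_1$ induced by $[t]$, and put $\mu_t=\mu(F_t)$. The graph $F_t$ has the law of $H_1$ with $t$ in place of $n$. By Corollary 3, the probability $\varepsilon_t$ that it is not $\alpha$-expanding tends to $0$.

Condition on all edges sent by $[t]$. Suppose first that $F_t$ is $\alpha$-expanding and $\mu_t\ge1$. Reveal in turn the $m-1$ edges of $H_1$ sent by $t+1$. Wait first for a head $u$ that lies in a booster of $F_t$. Then wait for a later head $u'$ such that $uu'$ is a booster of $F_t$. Let $Z\in\{0,1,2\}$ be the number of these two waits that succeed.

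Insert $t+1$ into a gap of an optimal tour for $F_t$. Use the gap $uu'$ if $Z=2$, a gap at $u$ if $Z=1$, and any gap if $Z=0$. This shows that
$$0\le\mu_{t+1}\le\mu_t+1-Z.\tag{4}$$

By Lemma 4, each wait has more than $t/7$ target vertices, and hence at least $(t+1)/7$. By Lemma 1 with $n=t+1$, each edge hits the current target set with conditional probability at least $\theta/7$. So $Z$ stochastically dominates $\min\{2,B\}$, where $B\sim\mathrm{Bin}(9,1/7)$ for UA and $B\sim\mathrm{Bin}(19,1/14)$ for PA. Thus
$$\mathbb EZ\ge2-2\Pr(B=0)-\Pr(B=1)=\begin{cases}2-3\,(6/7)^8>1&\text{for UA},\\[2pt] 2-\frac{45}{14}\,(13/14)^{18}>1&\text{for PA}.\end{cases}$$
Squaring (4), we see that the conditional expectation of $\mu_{t+1}^2$ is at most $\mu_t^2+1$.

In the remaining cases, inserting $t+1$ anywhere in an optimal tour gives $\mu_{t+1}\le\mu_t+2$. So $\mu_{t+1}^2-\mu_t^2$ is at most $4$ if $\mu_t=0$, and is always at most $4t+4$. Altogether,
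$$\mathbb E[\mu_{t+1}^2]\le\mathbb E[\mu_t^2]+4+4t\varepsilon_t.$$
Summing over $3\le t<n$ and using $\varepsilon_t\to0$ gives (3). ∎
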